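# All Critical Exponents of Dynamical Quantum Phase Transitions in the Ising Chain from Repeated Waiting at the Critical Point

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the critical exponents of dynamical quantum phase transitions (DQPTs) that follow an arbitrary variation of the field in the transverse Ising chain. A single waiting stage at the equilibrium critical point was recently shown to change the exponent of the rate function from $\alpha=1$ to $\alpha=1/2$. We prove that repeating the waiting stage produces $\alpha=1/k$ for every positive integer $k$, at any quench time, with the waiting times as the only tuned parameters. The waiting times can be chosen to tend to constants for sudden quenches and to obey Kibble–Zurek (KZ) scaling for slow ones. Fractional exponents require a vanishing final field; otherwise the exponent is an odd integer. For noncritical initial and final fields, the set of exponents is therefore exactly $\{\dots,1/4,1/3,1/2,1,3,5,\dots\}$. We also show that the shortest preparation time for $\alpha=1/k$ grows linearly with $k$, and we obtain closed-form rate functions for all odd $k$. Arbitrarily small exponents also occur in an extended Su–Schrieffer–Heeger (SSH) model.

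## I. Introduction

A dynamical quantum phase transition (DQPT) is a singularity, as a function of time, in the rate function $r(t)$ of the return probability of a many-body state [1]. Such transitions have been observed with trapped ions and ultracold atoms [2]. Near a critical time $t^*$, the singular part of $r$ behaves as $|t-t^*|^\alpha$, and in one dimension the usual value is $\alpha=1$ [3]. Wu found $\alpha=1/2$ at the end point of a line of DQPTs in the Potts chain and emphasized the problem of classifying the possible singularities [4]. For a random Ising chain, Trapin, Halimeh and Heyl obtained $\alpha=0.1264(2)$ numerically [5].

The preparation of the state gives further control. Slow ramps, governed by the Kibble–Zurek (KZ) mechanism [6], are followed by DQPTs [7]. A pause at the critical point changes the excitation probability through interference [8], and the delay between two quenches can switch DQPTs on and off [9]. Most recently, Kou, Li, Zhang and Zheng studied a ramp of the Ising chain with one waiting stage at the critical point [10]. They found a boundary on which two critical modes merge and $\alpha=1/2$. On that boundary, the waiting time is constant for fast ramps and proportional to $\sqrt{\tau_Q}$ for long quench times $\tau_Q$.

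These works leave open whether $1/2$ is the smallest exponent of a clean chain, and which other values are possible. To our knowledge, no exponent below $1/2$ has been established for a translation-invariant chain with short-range couplings. Here we answer both questions for the Ising chain. Repeated waiting at the critical point can merge any number of critical modes, and both scaling laws of Ref. [10] extend to every order. We then classify the resulting singularities and bound the time needed to prepare them. The constructions adapt ideas from ensemble control [11], control on Lie groups [12], and quantum signal processing [13,14]. All results are analytical.

Section II defines the protocol. Section III treats higher-order critical modes, and Sec. IV gives the exponents and preparation times. Section V discusses the extended SSH model, and Sec. VI concludes. The proofs are in the appendices.

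## II. Transverse Ising chain and quench protocol

We consider the periodic chain
$$
H=-\sum_{j=1}^N\left(\sigma^x_j\sigma^x_{j+1}+g\,\sigma^z_j\right) \tag{1}
$$
with even $N$, in the sector of even fermion parity. The Jordan–Wigner transformation gives one two-level system for each momentum $0<q<\pi$ [6]:
$$
H_q=2\,\mathbf d_q(g)\cdot\boldsymbol\sigma,\qquad \mathbf d_q(g)=(\sin q,\,0,\,g-\cos q). \tag{2}
$$
The vector $\mathbf s_q=-\langle\boldsymbol\sigma\rangle$ obeys $\dot{\mathbf s}_q=4\,\mathbf d_q\times\mathbf s_q$. In the ground state it equals the unit vector $\hat{\mathbf d}_q$.

A *protocol* starts from the ground state at $g_i$, applies a piecewise continuous field $g(t)$ for a finite time $T$, and ends at $g_f$. We allow finitely many delta-function kicks, and we allow $g_i=\infty$. We always assume $|g_i|,|g_f|\neq1$. The final excitation probability $p_q$ enters through
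$$
m_q\equiv1-2p_q=\mathbf s_q(T)\cdot\hat{\mathbf d}_q(g_f). \tag{3}
$$
This function is real analytic on $[0,\pi]$. At $q=0$ and $q=\pi$ the vector $\mathbf d_q$ stays on the $z$ axis, so $|m_0|=|m_\pi|=1$.

Our main protocol has $1<g_i<\infty$ and $0\le g_f<1$, and uses only bounded fields:

1. Ramp from $g_i$ to $g_c=1$ with $\dot g=-1/\tau_Q$, and wait for a time $t_0$.
2. For $j=1,\dots,L$, make a fixed excursion away from $g_c$ and back, and then wait at $g_c$ for a time $t_j$.
3. Ramp from $g_c$ to $g_f$ with $\dot g=-1/\tau_Q$.

The case $L=0$, $g_f=0$ is the protocol of Ref. [10]. The excursion may have any shape, provided that
$$
4\int_{\rm excursion}[g(t)-1]\,dt\notin\pi\mathbb Z. \tag{4}
$$
One example is the *KZ excursion*, a triangular dip of depth $\tau_Q^{-1/2}$ with slopes $\mp1/\tau_Q$. For this dip the left side of Eq. (4) equals $-4$.

Waiting for a time $t$ applies the rotation $e^{t\,\mathbf C\times}$, where
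$$
\mathbf C=4\,\mathbf d_q(1)=\Omega\left(\cos\tfrac q2,\,0,\,\sin\tfrac q2\right),\qquad \Omega=8\sin\tfrac q2. \tag{5}
$$
Let $E$ be the rotation produced by one excursion, and let $\mathbf a$ be the state after stage 1. Let $\mathbf f$ be $\hat{\mathbf d}_q(g_f)$ propagated backward through stage 3. Then
$$
m_q=\mathbf f\cdot\Phi\,\mathbf a,\qquad \Phi=B(t_L)\cdots B(t_1),\qquad B(t)=e^{t\,\mathbf C\times}E. \tag{6}
$$

## III. DQPTs with higher-order critical modes

### A. Critical modes and critical times

After the protocol, the state $|\psi_f\rangle$ evolves with $H(g_f)$. We now measure $t$ from the end of the protocol. With $\omega_q=2|\mathbf d_q(g_f)|$, the Loschmidt amplitude and rate function are [7]
$$
\mathcal G(t)=\langle\psi_f|e^{-iH(g_f)t}|\psi_f\rangle=\prod_{q>0}\mathcal G_q(t),\qquad \mathcal G_q=\cos\omega_qt+i\,m_q\sin\omega_qt,
$$
$$
r(t)=-\frac1\pi\int_0^\pi dq\,\ln|\mathcal G_q(t)|. \tag{7}
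$$
Equation (7) is the limit of $-N^{-1}\ln|\mathcal G|^2$, extended to the critical times by continuity. It is half the momentum integral used in Ref. [10], which does not affect exponents.

The factor $\mathcal G_q$ vanishes only at a critical mode $q^*$, defined by $m_{q^*}=0$, and at its critical times
$$
t_n^*=\frac{(2n+1)\pi}{2\omega_{q^*}},\qquad n=0,1,2,\dots
$$
By analyticity there are finitely many critical modes, and each has a finite *order* $k$:
$$
m_q=\mu\,(q-q^*)^k+\cdots,\qquad\mu\ne0. \tag{8}
$$
The ordinary and tangential modes of Ref. [10] have $k=1$ and $k=2$.

### B. Boundaries where $k$ critical modes merge

The phases accumulated at the critical point suffice to produce every order.

**Result 1.** *Fix $g_i$, $g_f$, $\tau_Q\ge0$ and $t_0\ge0$ in the main protocol, and fix an excursion satisfying Eq. (4). Let $k\ge1$, and let $q_0$ be any momentum in $(0,\pi)$ outside a finite exceptional set. Then there are $L$ and positive waiting times $t_1,\dots,t_L$ for which $q_0$ is a critical mode of order exactly $k$, and all other critical modes have order one. At this point the map*
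$$
(t_1,\dots,t_L)\mapsto\left(m_q,\ \partial_qm_q,\ \dots,\ \partial_q^{k-1}m_q\right)_{q=q_0} \tag{9}
$$
*has full rank $k$.*

The proof is in App. A. Since $\partial_q^km_q\neq0$, the equation $\partial_q^{k-1}m_q=0$ can be solved locally for $q$. The remaining $k-1$ conditions define a smooth surface of codimension $k-1$ in the space of waiting times, on which $k$ critical modes merge. The boundary found in Ref. [10] is a surface of this kind with $k=2$.

The rank condition also controls the fast-quench limit. Hold the excursion fixed and take a solution at $\tau_Q=0$. The ramps depend analytically on $\tau_Q$, so the implicit function theorem continues the solution to small $\tau_Q$, with
$$
t_j\to\text{const},\qquad\tau_Q\to0. \tag{10}
$$

The slow-quench limit is treated in App. B.

**Result 2.** *Use the KZ excursion, and let $t_0/\sqrt{\tau_Q}$ be fixed. For each $k$ there are $L$ and positive numbers $x_0,w_1,\dots,w_L$, independent of $\tau_Q$, $g_i$ and $g_f$, such that the conclusion of Result 1 holds for all sufficiently large $\tau_Q$ with*
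$$
q_0=\frac{x_0}{\sqrt{\tau_Q}},\qquad t_j=\left[w_j+o(1)\right]\sqrt{\tau_Q}. \tag{11}
$$

## IV. Rate function and critical behavior

### A. The complete set of exponents

Put $\delta=t-t^*$. As in Ref. [4], we define $\alpha$ after subtracting an analytic background:
$$
r(t)=r_{\rm an}(t)-A\,|\delta|^\alpha\,[1+o(1)],\qquad A>0. \tag{12}
$$

**Result 3.** *For any protocol, $r$ is analytic away from the critical times. At a critical time $t^*$ the following holds.*

*(a) If $g_f=0$, then $\alpha=1/k$, where $k$ is the largest order of a critical mode. Each mode of that order contributes to $A$ the amount*
$$
\frac{(2/|\mu|)^{1/k}}{\sin(\pi/2k)}. \tag{13}
$$

*(b) If $g_f\neq0$, consider the modes that are critical at $t^*$. If all have even order, $r$ is analytic at $t^*$. Otherwise $\alpha=k$, where $k$ is the smallest odd order among them. For $k\ge3$, each mode of that order contributes $|\mu|\,\omega_{q^*}^k/|t^*\omega'_{q^*}|^{k+1}$ to $A$.*

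The proof is in App. C. For $g_f=0$, Results 1 and 3 together give $\alpha=1/k$ for every $k$. For $k\ge8$, this lies below the exponent reported for the random chain [5].

For $0<g_f<1$, choose $q_0$ close to $\pi/2$. Then $3\omega_{q_0}>\max_q\omega_q$, and $\omega_q$ is strictly monotonic. Hence no other mode is critical at $t^*=\pi/(2\omega_{q_0})$, and every odd $k$ gives $\alpha=k$. The set of exponents over all protocols is therefore exactly
$$
\boxed{\ \left\{\dots,\tfrac14,\tfrac13,\tfrac12,\,1,\,3,\,5,\,7,\dots\right\}.\ } \tag{14}
$$
Each value is attained by the main protocol at every quench time.

Part (b) shows that the square-root singularity of Ref. [10] depends on the flat spectrum at $g_f=0$. For nonzero final field, a tangential mode leaves the rate function analytic even though $\mathcal G_q$ vanishes. This agrees with two earlier observations. Wu found a smooth rate function where two cusps merge in the XY chain [4]. Murodov, Rayimbaev and Ahmedov noted that a quadratic tangency gives no linear cusp for Dirac fermions [15].

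### B. Exact rate functions and preparation time

Result 1 is an existence statement and gives no useful bound on $L$. Explicit and short protocols are available if we use kicks. Take $g_i=\infty$ and $g_f=0$, and alternate $n$ waits at $g=0$ with $n$ kicks:
$$
|\psi_f\rangle=\prod_{j=1}^{n}\left[e^{i\gamma_j\sum_l\sigma^z_l}\;e^{i\beta_j\sum_l\sigma^x_l\sigma^x_{l+1}}\right]|\!\uparrow\cdots\uparrow\rangle,\qquad T=\sum_j\beta_j. \tag{15}
$$

**Result 4.** *The smallest $n$ for which Eq. (15) can give $\alpha=1/k$ is $\lfloor k/2\rfloor$. For odd $k$, the angles can be chosen so that $m_q=-\cos^kq$. Let $T_k$ be the infimum of the durations of all protocols from $g_i=\infty$ to $g_f=0$ that give $\alpha=1/k$. Then*
$$
\frac{k-\ln4}{4e}\le T_k\le\frac{\pi k}{8}. \tag{16}
$$

The proof is in App. D. Equation (16) means that the smallest exponent attainable in time $T$ is of order $1/T$, however strong the field is.

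For $m_q=-\cos^kq$, we factorize $\mathcal G_q$ as a polynomial in $\cos q$ and use
$$
\frac1\pi\int_0^\pi\ln|z+\cos q|\,dq=|\mathrm{Im}\arcsin z|-\ln2 .
$$
This gives the full rate function,
$$
r(t)=k\ln2-\ln|\sin2t|-\sum_{z^k=i\cot2t}|\mathrm{Im}\arcsin z|. \tag{17}
$$

The case $k=3$ needs only one wait and one kick. Write $\mathbf n=\mathbf d_q(0)$ and $c=\mathbf n\cdot\hat{\mathbf z}=-\cos q$. The wait rotates $\hat{\mathbf z}$ about $\mathbf n$ by $4\beta_1$. A kick with $\gamma_1=\pi/4$ is a rotation by $\pi$ about $\hat{\mathbf z}$, which maps $\mathbf n$ to $2c\,\hat{\mathbf z}-\mathbf n$. Hence
$$
m_q=2c\left[c^2+(1-c^2)\cos4\beta_1\right]-c .
$$
At $\beta_1=\pi/12$ this equals $c^3$, and Eq. (17) gives
$$
r\!\left(\tfrac\pi4+\delta\right)=3\ln2-2\,|2\delta|^{1/3}+O(|\delta|). \tag{18}
$$

## V. Extended SSH model

The extended SSH model of Ref. [10] reduces to the two-level Hamiltonians
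$$
H_q=\left[\cos\tfrac{3q}2-J\cos\tfrac q2\right]\sigma^z-\sin\tfrac{3q}2\,\sigma^y. \tag{19}
$$
We apply the main protocol to $J$, with $J_i>1$, $J_c=1$ and $J_f=0$. The excursion is required to satisfy $2\int(J-1)\,dt\notin\pi\mathbb Z$.

Again $m_q$ is analytic, with $m_0=-1$ and $m_\pi=1$. The final band is flat, so App. C shows that $\alpha$ is the inverse of the largest order of a critical mode.

For small $q>0$, the critical spectrum is strictly increasing. As $q\to0$, the critical axis tends to the $y$ axis, and the excursion rotates it about $z$ by an angle that is not a multiple of $\pi$. These two facts are all that Secs. 2 and 3 of App. A require when the auxiliary momentum $q_1$ is omitted. A mode of any order $k$ can therefore be placed at a small momentum $q_0$, which gives $\alpha\le1/k$.

Arbitrarily small exponents thus occur in this model too. Its critical spectrum is not monotonic on $(0,\pi)$, so our argument does not exclude a second mode of still higher order.

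## VI. Conclusion

We have found all DQPT exponents of the Ising chain for field protocols with noncritical end points. Repeated waiting at the critical point realizes each of them at any quench time. The constant and KZ laws for the waiting time, previously found for two merging modes, can be realized for any number of modes. The minimal preparation time for $\alpha=1/k$ is linear in $k$.

The exponent $1/k$ requires $k-1$ tuned parameters, as at an equilibrium multicritical point. The one-layer protocol for $\alpha=1/3$ is therefore the simplest experimental target. Critical initial or final fields, interactions, and the smallest number of waiting stages in Result 1 remain open.

## Appendix A: Critical modes of arbitrary order

### 1. Four properties of the protocol

We prove Result 1 for any expression of the form (6) whose ingredients are real analytic on an open interval $I$ and have these properties:

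- **(i)** $\Omega=|\mathbf C|$ and its derivative are positive on $I$.
- **(ii)** $\mathbf Y=\mathbf C\times E\mathbf C$ does not vanish identically. Its zero set $\Sigma$ is then discrete.
- **(iii)** $\mathbf a\cdot\mathbf C\ne0$ and $\mathbf f\cdot\mathbf C\neq0$ on $I$.
- **(iv)** For fixed $L$ and bounded waiting times, the zeros of $m$ stay in a compact subset of $I$.

For the Ising chain, $I=(0,\pi)$. Property (i) follows from Eq. (5), and (iv) follows from $m_0=-1$ and $m_\pi=1$. At $q=0$ we have $\hat{\mathbf C}=\hat{\mathbf x}$, and $E$ is a rotation about $z$ by the angle in Eq. (4). Thus $\hat{\mathbf C}\times E\hat{\mathbf C}$ is analytic on $[0,\pi]$ and nonzero at $q=0$. This proves (ii) and shows that $\Sigma$ is finite.

For (iii), let $\theta$ be the polar angle of $\mathbf d$, and let $\chi$ be the angle between $\mathbf s$ and $\mathbf d$. With $s_\theta=\mathbf s\cdot\partial_\theta\hat{\mathbf d}$, the equation of motion gives
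$$
\frac{d}{dt}\cos\chi=\dot\theta\,s_\theta,\qquad \dot s_y=4|\mathbf d|\,s_\theta,\qquad s_\theta^2+s_y^2=\sin^2\chi. \tag{A1}
$$
These relations imply the known bound $|\dot\chi|\le|\dot\theta|$ [15,16]. Each of the two ramps changes $\theta$ monotonically by at most $(\pi-q)/2<\pi/2$. Hence $\mathbf a$ and $\mathbf f$ make acute angles with $\mathbf C$, which proves (iii).

### 2. Infinitesimal changes of the waiting times

Fix $q_0\notin\Sigma$. The *jet* of a function is its Taylor polynomial of degree $k$ at $q_0$. Jets of $SO(3)$-valued functions form a finite-dimensional Lie group $G$. Its Lie algebra $\mathfrak g$ consists of the jets of vector functions, with the cross product as bracket.

Fix also a second momentum $q_1\ne q_0$. We record each vector function by its jet and its value at $q_1$, that is, as an element of $\mathfrak g\oplus\mathbb R^3$. This space has dimension $D=3k+6$.

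For a sequence $\mathbf t=(t_1,\dots,t_L)$ of positive times,
$$
(\partial_{t_j}\Phi)\,\Phi^{-1}=\mathbf v_j\times,\qquad \mathbf v_j=B(t_L)\cdots B(t_{j+1})\,\mathbf C .
$$
Let $V(\mathbf t)$ be the real span of the $\mathbf v_j$. If $\mathbf t$ consists of $\mathbf t'$ followed by $\mathbf t''$, then
$$
V(\mathbf t)=V(\mathbf t'')+\Phi(\mathbf t'')\,V(\mathbf t'). \tag{A2}
$$

Let $\mathfrak h_n$ be the span of $V(\mathbf t)$ over all sequences of length $n$. Then $\mathfrak h_1=\mathbb R\mathbf C$ and
$$
\mathfrak h_{n+1}=\mathbb R\mathbf C+\sum_{t>0}B(t)\,\mathfrak h_n .
$$
This chain increases, and it is constant once two consecutive terms agree. Hence $\mathfrak h=\mathfrak h_D$ contains every $V(\mathbf t)$ and is invariant under every $B(t)$ and its inverse.

Since $B(t)B(t')^{-1}=e^{(t-t')\mathbf C\times}$, the space $\mathfrak h$ is invariant under $\mathbf C\times$ and $E^{\pm1}$, and so under $(E\mathbf C)\times$. It therefore contains the Lie algebra generated by $\mathbf C$ and $E\mathbf C$.

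We compute that algebra by generating polynomials, following Ref. [11]. It contains $\mathbf Y$, and
$$
\mathbf C\times(\mathbf C\times\mathbf Y)=-\Omega^2\,\mathbf Y .
$$
Iterating shows that it contains $\varphi\mathbf Y$ for every polynomial $\varphi$ in $\Omega^2$. By (i) and Hermite interpolation, $\varphi$ can have any jet at $q_0$ and any value at $q_1$. Further brackets give
$$
\varphi\,\mathbf C\times\mathbf Y\qquad\text{and}\qquad\varphi\,\mathbf Y\times(\mathbf C\times\mathbf Y)=\varphi\,|\mathbf Y|^2\,\mathbf C .
$$
The vectors $\mathbf Y$, $\mathbf C\times\mathbf Y$ and $\mathbf C$ form a basis wherever $\mathbf Y\neq0$. At a point of $\Sigma$, every $B(t)$ maps $\mathbf C$ to $\pm\mathbf C$. Therefore
$$
\mathfrak h=\begin{cases}\mathfrak g\oplus\mathbb R^3,&q_1\notin\Sigma,\\ \mathfrak g\oplus\mathbb R\,\mathbf C(q_1),&q_1\in\Sigma.\end{cases} \tag{A3}
$$

Call $\mathbf t$ *regular at $q_1$* if $V(\mathbf t)=\mathfrak h$. By Eq. (A2), a sequence containing a regular block is regular. The same equation shows that if $V(\mathbf t'')\neq\mathfrak h$, prefixing a suitable sequence of length $D$ increases the dimension. A regular sequence of length $D^2$ therefore exists. The minors of the vectors $\mathbf v_j$ are analytic in $\mathbf t$, so almost every sequence of that length is regular at the given $q_1$.

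Now choose a sequence that is regular at one point outside $\Sigma$. The minors are also analytic in $q_1$, so this sequence is regular except on a countable set. Almost every sequence of length $D^2$ is regular at all points $q_1\ne q_0$ of that countable set. Joining one such sequence to the first gives a sequence $\mathbf u$ that is **regular at every $q_1\neq q_0$**.

### 3. Every jet is attainable

Let $S\subset G$ be the set of jets of all products $\Phi(\mathbf t)$. It is closed under multiplication, and it has an interior point because $\mathbf u$ is regular. We show that $S=G$ by an argument in the spirit of Ref. [12]. Let $S_j\subset G_j$ denote the truncations to degree $j$. Each $S_j$ has an interior point.

For $j=0$, take an interior point $R$ of $S_0\subset SO(3)$. By compactness, some $R^{-n}$ with $n\ge1$ is close enough to $R$ to be an interior point as well. Then $1=R^nR^{-n}$ is interior. A neighborhood of the identity generates the connected group $SO(3)$, so $S_0=G_0$.

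Suppose that $S_{j-1}=G_{j-1}$. The kernel of $G_j\to G_{j-1}$ is
$$
K=\{1+(q-q_0)^j\,\mathbf v\times\}\cong(\mathbb R^3,+).
$$
Conjugation by $\Psi\in G_j$ acts on $K$ as the rotation $\Psi(q_0)$.

By the induction hypothesis, an interior point of $S_j$ can be multiplied by an element of $S_j$ so that the product lies in $K$. Hence $S_j\cap K$ contains a ball with some center $\mathbf v$ and radius $\rho>0$. Taking powers, it contains the ball with center $n\mathbf v$ and radius $n\rho$ for every $n\ge1$.

Choose $\Psi\in S_j$ with $\Psi(q_0)\mathbf v=-\mathbf v$. Choose $\Psi'\in S_j$ such that $\Psi\Psi'$ is an element $\mathbf w$ of $K$. Then $S_j$ contains
$$
\Psi\,(n\mathbf v)\,\Psi'=\mathbf w-n\mathbf v .
$$
Adding the preceding ball shows that $S_j$ contains the ball with center $\mathbf w$ and radius $n\rho$. Since $n$ is arbitrary, $K\subset S_j$, and so $S_j=G_j$. By induction, $S=G$.

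In particular, the jet of $\Phi\mathbf a$ can be made equal to that of $h\,\mathbf f+\sqrt{1-h^2}\,\mathbf f_\perp$. Here $h=(q-q_0)^k$, and $\mathbf f_\perp$ is a local analytic unit vector orthogonal to $\mathbf f$. Then
$$
m_q=(q-q_0)^k+O\!\left((q-q_0)^{k+1}\right). \tag{A4}
$$

### 4. The other critical modes

Take two copies of $\mathbf u$, followed by a third sequence chosen so that Eq. (A4) holds. This is possible because $S=G$.

Near $\mathbf u$, the sequences with the same jet as $\mathbf u$ form a connected analytic manifold $\mathcal M$. Either copy can be moved within $\mathcal M$ without changing Eq. (A4). By Eq. (A3), tangent vectors of $\mathcal M$ at $\mathbf u$ generate all rotations at $q_1\notin\Sigma$. At $q_1\in\Sigma$, they generate the rotations about $\mathbf C(q_1)$.

First move the second copy. At $q_1\in\Sigma$,
$$
m_{q_1}=\pm(\mathbf a\cdot\hat{\mathbf C})(\mathbf f\cdot\hat{\mathbf C})+|\mathbf a\times\hat{\mathbf C}|\,|\mathbf f\times\hat{\mathbf C}|\cos\vartheta ,
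$$
where $\vartheta$ is a nonconstant analytic function on $\mathcal M$. By (iii), this expression is not identically zero, so it vanishes only on a null set. Since $\Sigma$ is countable, we can fix the second copy so that $m$ has no zero in $\Sigma$.

By (iv), $m$ now has finitely many zeros $q_1\neq q_0$. At each of them $\Phi\mathbf a\perp\mathbf f$, so some infinitesimal rotation changes $m_{q_1}$ to first order. Moving the first copy supplies this rotation. Thus zero is a regular value of $m$ on $U\times\mathcal M'$, where $U$ is a neighborhood of these zeros and $\mathcal M'\subset\mathcal M$ is a neighborhood of $\mathbf u$. By the parametric form of Sard's theorem, almost every point of $\mathcal M'$ gives only simple zeros in $U$.

A sufficiently small move creates no other zeros. This follows from (iv) and from the continuity of $m_q/(q-q_0)^k$, which is nonzero outside $U$ before the move.

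Finally, a variation $\mathbf v\in\mathfrak g$ changes the jet of $m$ by $\mathbf v\cdot(\Phi\mathbf a\times\mathbf f)$. The cross product is nonzero at $q_0$, and every $\mathbf v\in\mathfrak g$ is available near $\mathbf u$. Hence the map (9) has rank $k$. This proves Result 1.

## Appendix B: Kibble–Zurek limit

Put $\epsilon=\tau_Q^{-1/2}\le1$, $q=\epsilon x$, $g=1+\epsilon\lambda$ and $t_j=w_j/\epsilon$. In the rescaled time $\epsilon t$, the ramps have unit slope and the vector $\mathbf d$ is replaced by
$$
\mathbf b=(b_1,\,0,\,\lambda+b_3),\qquad b_1=\frac{\sin\epsilon x}{\epsilon}\to x,\qquad b_3=\frac{1-\cos\epsilon x}{\epsilon}=O(\epsilon).
$$

**Convergence.** The waits and excursions have bounded rescaled duration. Their propagators therefore converge locally uniformly in complex $x$ and $w_j$.

The first ramp starts at $\Lambda=(g_i-1)/\epsilon$. Let $x$ lie in a thin complex neighborhood of a bounded real interval, and fix a large $\lambda_1$. For $\lambda_1\le\lambda\le\Lambda$, define
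$$
\theta=\arctan\frac{b_1}{\lambda+b_3},\qquad \phi=4\int_{\lambda_1}^{\lambda}\sqrt{b_1^2+(\lambda'+b_3)^2}\,d\lambda' .
$$
Write $\mathbf s=R_y(\theta)R_z(-\phi)\,\tilde{\mathbf s}$, where $R_y$ and $R_z$ are rotations about the coordinate axes. Then
$$
\partial_\lambda\tilde{\mathbf s}=-(\partial_\lambda\theta)\,[R_z(\phi)\hat{\mathbf y}]\times\tilde{\mathbf s},\qquad\tilde{\mathbf s}(\Lambda)=\hat{\mathbf z}. \tag{B1}
$$
Here $\partial_\lambda\theta=O(\lambda^{-2})$. Expanding the square root and using $b_3\Lambda=O(1)$ gives
$$
|\mathrm{Im}\,\phi|\le2\,|\mathrm{Im}\,b_1^2|\,\ln\lambda+O(1).
$$
For a thin enough neighborhood and small $\epsilon$, we have $2|\mathrm{Im}\,b_1^2|\le1/2$. The generator in Eq. (B1) is then $O(\lambda^{-3/2})$ uniformly in $\epsilon$, and it converges pointwise.

By dominated convergence of the Dyson series and Vitali's theorem, $\mathbf s(\lambda_1)$ converges locally uniformly in $x$. The remaining part of the ramp has bounded duration, so $\mathbf a$ converges as well. The same argument, run backward from $g_f$, applies to $\mathbf f$.

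Thus $m$ and all its derivatives in $x$ and $w_j$ converge on compact sets, including $x=0$. The limit $m^\infty$ is analytic, has the form (6), and does not depend on $g_i$ or $g_f$.

**Large momenta.** For $g\ge0$ we have $|\mathbf d_q|\ge\max(\sin q,\,q/\pi)$. Hence
$$
|\partial_g\theta|=\frac{\sin q}{|\mathbf d_q|^2}\le\frac\pi q ,
$$
and one excursion changes $\chi$ by at most $2\pi/x$. Waiting does not change $\chi$.

On a long ramp, Eq. (A1) gives $d\cos\chi=\kappa\,ds_y$, where
$$
\kappa=\frac{\sin q}{4\tau_Q|\mathbf d_q|^3}\le\frac{\pi^2}{4x^2}.
$$
The function $\kappa$ has at most one turning point along the ramp. Integration by parts therefore gives $1-\cos\chi\le4\max\kappa\le\pi^2/x^2$.

The angle between $\Phi\mathbf a$ and $\mathbf f$ is consequently $O((L+1)/x)$. It follows that $m\ge1/2$ for $x\ge x_{\max}(L)$, uniformly in $\epsilon$ and in the waiting times.

**The limiting problem.** We check (i)–(iv) on $I=(0,\infty)$. Property (i) holds because $\mathbf C=4x\,\hat{\mathbf x}$. Property (ii) holds because at $x=0$ the excursion rotates about $z$ by the angle $-4$. Property (iv) follows from $m^\infty(0)=-1$ and the bound at large $x$.

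For (iii), each ramp now sweeps exactly $\pi/2$. Reaching $\chi=\pi/2$ would require $|\dot\chi|=|\dot\theta|$ throughout the ramp. By Eq. (A1), this forces $s_y\equiv0$ with $s_\theta\neq0$, which contradicts the equation for $\dot s_y$.

Appendix A now provides $L$, $x_0$ and $w_j$ for $m^\infty$. The map (9) has full rank, and $m\to m^\infty$ with all derivatives. For small $\epsilon$, the $k$ equations $m=\dots=\partial_x^{k-1}m=0$ at $x_0$ therefore have a solution $w_j+o(1)$. The $k$th derivative remains nonzero, and the other zeros in $[0,x_{\max}]$ remain simple. There are no zeros beyond $x_{\max}$. This proves Result 2.

## Appendix C: Critical exponents of the rate function

### 1. Exact singular part

Momenta away from the zeros of $\mathcal G_q(t^*)$ contribute an analytic term to Eq. (7). Near a zero $q^*$, put $\xi=q-q^*$ and write
$$
\mathcal G_q=\sqrt{1-m_q^2}\,\cos\left(\omega_qt-i\,\mathrm{artanh}\,m_q\right).
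$$
Up to a nonvanishing analytic factor, this equals $\zeta(\xi)-\delta$, where
$$
\zeta(\xi)=t^*\left(\frac{\omega_{q^*}}{\omega_q}-1\right)+i\,\frac{\mathrm{artanh}\,m_q}{\omega_q}. \tag{C1}
$$
By the Weierstrass preparation theorem, $\zeta(\xi)-\delta$ is a nonvanishing analytic factor times $\prod_j[\xi-\xi_j(\delta)]$. The $\xi_j$ are the small complex roots of $\zeta(\xi)=\delta$.

For $|z|<\rho$, direct integration gives
$$
\int_{-\rho}^{\rho}\ln|\xi-z|\,d\xi=\pi|\mathrm{Im}\,z|+\mathrm{Re}\left[(\rho-z)\ln(\rho-z)+(\rho+z)\ln(\rho+z)-2\rho\right].
$$
The bracket is holomorphic in $z$. Its sum over the roots is a symmetric function of them, and is therefore analytic in $\delta$. We obtain the exact local identity
$$
r(t^*+\delta)=r_{\rm an}(t^*+\delta)-\sum_{q^*}\sum_j|\mathrm{Im}\,\xi_j(\delta)|. \tag{C2}
$$
All terms in the sum have the same sign, so different modes cannot cancel.

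### 2. Vanishing final field

For $g_f=0$ we have $\omega_q=2$. All modes share the same critical times, and $\zeta=i\mu\xi^k/2+\cdots$. The $k$ roots satisfy
$$
\xi_j^k=-\frac{2i\delta}{\mu}\,[1+o(1)].
$$
The roots of $z^k=i$ and $z^k=-i$ are complex conjugates of each other. For either sign, therefore,
$$
\sum_{z^k=\pm i}|\mathrm{Im}\,z|=\frac12\sum_{j=0}^{2k-1}\left|\sin\frac{(2j+1)\pi}{2k}\right|=\frac1{\sin(\pi/2k)}.
$$
Substitution into Eq. (C2) gives Eq. (13). The largest order dominates as $\delta\to0$, which proves part (a) of Result 3.

### 3. Nonzero final field

Now $\omega_q'=4g_f\sin q/\omega_q\ne0$ on $(0,\pi)$. Put $v=t^*\omega'_{q^*}/\omega_{q^*}$. Since $\mathrm{Re}\,\zeta'(0)=-v\neq0$, there is a single root $\xi(\delta)$, and it is analytic in $\delta$.

For $k=1$,
$$
\xi=\frac{\delta}{-v+i\mu/\omega_{q^*}}+O(\delta^2),
$$
which gives a linear cusp.

For $k\ge2$, let $\xi_R=-\delta/v+O(\delta^2)$ be the real solution of $\mathrm{Re}\,\zeta(\xi_R)=\delta$. Then $\zeta(\xi_R)-\zeta(\xi)=i\,\mathrm{Im}\,\zeta(\xi_R)$, and $\zeta'=-v+O(\delta)$ between these two points. Hence
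$$
\mathrm{Im}\,\xi(\delta)=\frac{\mu}{v\,\omega_{q^*}}\left(-\frac\delta v\right)^k[1+O(\delta)]. \tag{C3}
$$
The left side is real analytic for real $\delta$. For even $k$ it does not change sign, so its absolute value is analytic. For odd $k$ its absolute value is $|\delta|^k$ times a positive analytic function. This proves part (b), including the amplitude.

## Appendix D: Kicked protocols and preparation time

### 1. Construction

We use the quantum signal processing theorem of Low, Yoder and Chuang, in the form given as Theorem 3 by Gilyén *et al.* [13]. Let $W(y)=e^{i\arccos(y)\sigma^x}$ for $y\in[-1,1]$. The upper left entries of the products
$$
e^{i\phi_0\sigma^z}\prod_{j=1}^{\ell}W(y)\,e^{i\phi_j\sigma^z},\qquad\phi_j\in\mathbb R,
$$
are exactly the complex polynomials $P$ with the following two properties. First, $P$ has degree at most $\ell$ and the parity of $\ell$. Second, there is a polynomial $Q$ of degree at most $\ell-1$ and the opposite parity such that $|P|^2+(1-y^2)|Q|^2=1$ on $[-1,1]$. The link between such products and the Ising chain is known [14].

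The real matrix $O=e^{-i(\pi-q)\sigma^y/2}$ rotates $\hat{\mathbf z}$ into $\mathbf d_q(0)$. For the state (15), the amplitude of the final ground state in mode $q$ is
$$
\langle\downarrow|\,O^\dagger\prod_{j=1}^n\left[e^{-2i\gamma_j\sigma^z}\,O\,e^{-2i\beta_j\sigma^z}\,O^\dagger\right]|\!\downarrow\rangle. \tag{D1}
$$
Both $O$ and $O^\dagger$ are conjugate to $W(y)$, with $y=\sin(q/2)$, by momentum-independent rotations about $z$. Equation (D1) is thus a diagonal entry of a product with $\ell=2n+1$. All $2n$ inner phases are free, and the two outer phases do not affect its modulus.

Therefore $m_q=2|P(y)|^2-1$ is a polynomial of degree at most $2n+1$ in $c=2y^2-1=-\cos q$. A critical mode of order $k$ requires $n\ge\lfloor k/2\rfloor$.

Conversely, let $M(c)$ be a real polynomial of degree $2n+1$. Suppose that, for each sign, $M(c)=\pm1$ has the single real root $c=\pm1$, and that this root is simple. Then $[1\pm M(c)]/(1\pm c)$ is a positive polynomial on the real line. It equals $|A_\pm(c)|^2$ for some complex polynomial $A_\pm$ of degree $n$. The choice
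$$
P=y\,A_+(2y^2-1),\qquad Q=A_-(2y^2-1)
$$
satisfies the conditions of the theorem and gives $m_q=M(c)$.

For $k=2n+1$, take $M=c^k$.

For $k=2n$, consider $F(s)=s^k(s+1)$. Its two critical values lie in $[0,1)$, so each equation $F=\pm1$ has one simple real root $s_\pm$. Take $M(c)=F(s(c))$, where $s(c)$ is affine with $s(\pm1)=s_\pm$. This polynomial has one zero of order $k$ and one simple zero, both in $(-1,1)$.

In both cases Result 3 gives $\alpha=1/k$. Each $\beta_j$ can be taken in $[0,\pi/2)$. Reversing the signs of all angles modulo $\pi/2$ conjugates Eq. (D1), up to a sign, and leaves $m_q$ unchanged. The durations of the two protocols add up to at most $n\pi/2$. One of them therefore has $T\le n\pi/4\le\pi k/8$.

### 2. Lower bound

Let $\mathcal R_q$ be the rotation generated by an arbitrary protocol of duration $T$, and put
$$
M=\mathbf d_q(g_f)\cdot\mathcal R_q\,\mathbf d_q(g_i).
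$$
On the real axis, $M$ has the same zeros as $m_q$, with the same orders. It is entire and $2\pi$-periodic in $q$. It is also even, because $q\to-q$ amounts to a rotation by $\pi$ about $z$. Hence $M$ is an entire function of $c=-\cos q$.

Consider the line $\sinh(\mathrm{Im}\,q)=e$. Its image in the $c$ plane is an ellipse with foci $\pm1$ and semiminor axis $e$. On this line, in the Hermitian norm,
$$
\|\mathrm{Im}\,\mathbf d_q(g)\|=e,\qquad\|\mathbf d_q(g)\|\le|g|+\sqrt{1+2e^2}<|g|+4 .
$$
The real part of $\mathbf d_q$, which contains the field and the kicks, preserves this norm under the evolution. Thus $\|\mathcal R_q\|\le e^{4eT}$, and on the ellipse
$$
|M|\le(|g_i|+4)(|g_f|+4)\,e^{4eT}.
$$

Let $c_0\in(-1,1)$ be a zero of order $k$. We take $c_0\ge0$; for $c_0<0$ the other focus is used. Put
$$
z(c)=\frac{c-c_0}{1-c_0}=1+\frac{c-1}{1-c_0}.
$$
This is a dilation about the focus $1$ by a factor of at least one. It maps the ellipse to points on or outside the ellipse, so $|z|\ge e$ there.

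The function $M/z^k$ is entire. At $c=1$ its modulus is $|M(1)|\ge\big||g_i|-1\big|\,\big||g_f|-1\big|$. The maximum principle now gives
$$
k\le4eT+\ln\frac{(|g_i|+4)(|g_f|+4)}{\big||g_i|-1\big|\,\big||g_f|-1\big|}. \tag{D2}
$$
For $g_i=\infty$, we replace $\mathbf d_q(g_i)$ by $\hat{\mathbf z}$, and the factors containing $g_i$ disappear. Setting $g_f=0$ gives $k\le4eT+\ln4$. This completes the proof of Result 4.

## References

[1] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013); M. Heyl, Rep. Prog. Phys. **81**, 054001 (2018).

[2] P. Jurcevic *et al.*, Phys. Rev. Lett. **119**, 080501 (2017); N. Fläschner *et al.*, Nat. Phys. **14**, 265 (2018).

[3] M. Heyl, Phys. Rev. Lett. **115**, 140602 (2015).

[4] Y. Wu, Phys. Rev. B **101**, 064427 (2020), arXiv:1912.04181.

[5] D. Trapin, J. C. Halimeh, and M. Heyl, Phys. Rev. B **104**, 115159 (2021), arXiv:2005.06481.

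[6] W. H. Zurek, U. Dorner, and P. Zoller, Phys. Rev. Lett. **95**, 105701 (2005); J. Dziarmaga, Phys. Rev. Lett. **95**, 245701 (2005).

[7] S. Sharma, U. Divakaran, A. Polkovnikov, and A. Dutta, Phys. Rev. B **93**, 144306 (2016).

[8] U. Divakaran, A. Dutta, and D. Sen, Phys. Rev. B **81**, 054306 (2010).

[9] D. M. Kennes, D. Schuricht, and C. Karrasch, Phys. Rev. B **97**, 184302 (2018).

[10] H.-C. Kou, P. Li, Z.-H. Zhang, and Z.-Y. Zheng, arXiv:2610.14591.

[11] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006); N. Khaneja and J.-S. Li, arXiv:quant-ph/0510012.

[12] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972); B. Bonnard, V. Jurdjevic, I. Kupka, and G. Sallet, Trans. Amer. Math. Soc. **271**, 525 (1982).

[13] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016); A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.

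[14] V. M. Bastidas, S. Zeytinoğlu, Z. M. Rossi, I. L. Chuang, and W. J. Munro, arXiv:2309.04538; see also K. Marwaha, arXiv:2606.29562.

[15] S. Murodov, J. Rayimbaev, and B. Ahmedov, arXiv:2612.41982.

[16] K. Suzuki and K. Takahashi, Phys. Rev. Research **2**, 032016(R) (2020).
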